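\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{parskip}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pa}{\mathcal{P}(\alpha)}
\newcommand{\Qb}{\mathcal{Q}(\beta)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Value of Data-Driven Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sender who does not know the prior observes how often receivers have taken each action and maximizes her worst-case payoff over the priors consistent with those frequencies. \citet{rosenthal} shows that with two actions and three or more states this problem has no saddle point, and leaves its value and solution undetermined. We solve it. For every compact convex set of priors, and hence for all action data and every additional experiment, the value is that of a linear program in continuous time. It is attained by a signal that reports a single number, and it can be approximated in polynomial time. We give an explicit solution when one state opposes the sender, and a formula for the value that is correct within a universal constant for all preferences and all data. With many actions, approximating the value is NP-hard.
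\end{abstract}

\section{Introduction}

A prosecutor faces a judge whose gain from convicting is $-1$ in weak cases, $0$ in borderline cases, and $1$ in strong cases. The judge knows how common each kind of case is. The prosecutor knows only that half of all past defendants were convicted.

What conviction rate can she guarantee? If she learned the prior she could secure at least $50\%$. \citet{rosenthal}, who introduced this model, proves that without the prior she cannot. He also observes that the revelation principle fails: direct recommendations guarantee only $25\%$, while a signal with three messages guarantees $30\%$. His analysis does not say how much more is possible.

The answer is $1-\sqrt6/4$, or about $38.8\%$. The prosecutor identifies the borderline cases as such. She gives a numerical \emph{rank} to every strong case and to about $18\%$ of the weak ones, with weak cases tending to come later. The judge convicts on early ranks and stops at a point that depends on the prior. The ranks are calibrated so that no plausible prior leads him to stop before $38.8\%$ of defendants have been convicted.

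This paper shows that ranking is optimal in every two-action problem. We first prove a substitute for the revelation principle. If the set of priors is convex, any finite signal can be garbled, with no loss of guarantee, into one whose messages are lined up in a fixed order and are accepted until the guarantee is met. That property is expressed by linear inequalities. Our main result, Theorem \ref{thm:main}, concludes that the value of the sender's problem is the value of a linear program, whose solution is a robustly optimal signal. A finite version of the program is a fully polynomial approximation scheme.

The theorem goes beyond both of Rosenthal's results for two actions. His Theorem 3 says that no finite signal guarantees the observed frequency $\alpha\in(0,1)$ of the sender's preferred action. We determine what can be guaranteed and how. His Theorem 4 identifies the experiments whose outcomes always restore a saddle point. We determine the sender's value after every outcome of every experiment.

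We then ask how large the value is. If the receiver opposes the sender in just one state, we solve the program explicitly. In general, we give a closed-form index $\Gamma$ such that the value is within a factor of $20$ of $\alpha/(1+\Gamma)$, for all preferences and all $\alpha\in(0,1)$. The loss can be severe. With $m\ge2$ opposing states and the least favorable preferences, the value is asymptotic to $\alpha/((m-1)\ln(1/\alpha))$ as $\alpha\to0$. Finally, we consider the problem with many states and many actions, which Rosenthal leaves open, and show that approximating its value is NP-hard.

Section \ref{sec:model} describes the model and Section \ref{sec:lit} discusses related work. Section \ref{sec:two} solves the two-action problem, Section \ref{sec:value} evaluates the solution, and Section \ref{sec:many} treats many actions. Section \ref{sec:concl} concludes. All proofs are in the Appendix.

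\section{Model}\label{sec:model}

The model is that of \citet{rosenthal}. We write $\one$ for the vector of ones and $\delta_i$ for the point mass at $i$. Inequalities between vectors hold coordinatewise.

\subsection{Actions, states, and payoffs}

Except in Section \ref{sec:many}, the receiver either \emph{accepts} or \emph{rejects}. The sender's payoff is $1$ from acceptance and $0$ from rejection. In state $i\in\{1,\dots,n\}$ the receiver gains $\Delta_i$ from accepting, where $\Delta_1<\dots<\Delta_n$ and $\Delta_1<0<\Delta_n$. The states $1,\dots,m$ with $\Delta_i<0$ are \emph{low}, and the others are \emph{high}.

\subsection{Signals}

We identify a message with the vector $x\in[0,1]^n$ of its probabilities in each state. A \emph{finite signal} $\pi$ is a finite family of messages $(x^s)_{s\in S}$ that sum to $\one$. Under prior $\mu$, message $x$ has probability $\mu\cdot x$ and \emph{surplus}
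\[
\sigma_\mu(x)\equiv\sum_i\Delta_i\mu_ix_i .
\]
The receiver knows $\mu$ and breaks ties in the sender's favor, so he accepts exactly when $\sigma_\mu(x)\ge0$. The sender's payoff $V(\pi|\mu)$ is the total probability of the accepted messages. If she knew $\mu$, she would obtain
\[
\Pi(\mu)\equiv\max\{\mu\cdot x: x\in[0,1]^n,\ \sigma_\mu(x)\ge0\}.
\]

We also consider infinite signals, given by probability measures $\pi_1,\dots,\pi_n$ on a measurable message space. If $x(s)$ is the vector of their densities with respect to $\sum_i\pi_i$, then message $s$ is accepted when $\sigma_\mu(x(s))\ge0$.

\subsection{Rationalizing priors}

The sender observes that receivers facing unknown signals accepted with frequency $\alpha$. By Proposition 1 of \citet{rosenthal}, the priors consistent with this observation are
\[
\Pa=\{\alpha p+(1-\alpha)q:\ p,q\text{ are distributions with }\Delta\cdot p\ge0\ge\Delta\cdot q\}.
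\]
She may also observe the outcome distribution $\beta$ of an \emph{experiment}, a stochastic matrix $E$. This confines the prior to $\Qb\equiv\{\mu:E\mu=\beta\}$. Both $\Pa$ and $\Pa\cap\Qb$ are polytopes.

\subsection{The sender's problem}

Let $\M$ be a nonempty compact convex set of priors. Signal $\pi$ \emph{guarantees} $w$ on $\M$ if $V(\pi|\mu)\ge w$ for all $\mu\in\M$. The \emph{value} of the sender's problem is
\[
W(\M)\equiv\sup_{\pi\text{ finite}}\ \inf_{\mu\in\M}V(\pi|\mu).
\]
Clearly $W(\M)\le\min_\M\Pi$. A saddle point requires equality.

\section{Literature review}\label{sec:lit}

\paragraph{Persuasion with an unknown prior}
The closest paper is \citet{rosenthal}, which builds on \citet{kg}. We take the model and the identified set from it. \citet*{zu} study signals whose recommendations are obeyed under every prior in a set. They and \citet{lilin} use such signals when the prior is being learned over time. In our terms those signals correspond to constant schedules, which can be strictly suboptimal. \citet{ps} study minimax regret when the sender is uncertain about priors and preferences. With two states and two actions they find an optimal signal with a continuum of messages, and they treat many states within the class of cutoff mechanisms. Our objective is the worst-case payoff, and we place no restriction on signals.

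\paragraph{Other forms of robustness}
In \citet{kosterina} the sender knows the distribution of the state but not the receiver's belief, and two messages suffice. \citet{huweng} and \citet{dp} study uncertainty about the receiver's other information, and \citet{btxz} study uncertainty about his preferences.

\paragraph{Robust mechanism design}
Two of our tools have relatives in this literature. \citet{bd} bound the guarantees of mechanisms by linear programs in which actions or signals are linearly ordered. Our program is similar in spirit, although its derivation is different. The density $1/y$ in the proof of Theorem \ref{thm:order} is borrowed from randomized pricing without a prior \citep{bs,em}.

\section{The two-action problem}\label{sec:two}

\subsection{Ranked signals}

Consider vectors $0=X^0\le X^1\le\dots\le X^N\le\one$. They define a signal with messages $X^k-X^{k-1}$ for $k=1,\dots,N$ and the residual message $\one-X^N$. Suppose there are numbers $\theta_1,\dots,\theta_N\ge0$ such that, for all $\mu\in\M$,
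\begin{equation}\label{eq:finite}
\sigma_\mu(X^k-X^{k-1})\ge\theta_k\,(w-\mu\cdot X^{k-1})\quad(k=1,\dots,N),\qquad \mu\cdot X^N\ge w .
\end{equation}
Then each message is accepted whenever its predecessors have total probability below $w$.

\begin{lem}\label{lem:rank}
If \eqref{eq:finite} holds, then the associated signal guarantees $w$ on $\M$. Conversely, every finite signal that guarantees $w$ on $\M$ has a garbling that satisfies \eqref{eq:finite} for some $\theta_1,\dots,\theta_N\ge0$.
\end{lem}

The converse is where convexity matters. Suppose some of the original messages have been used. At every prior where the sender is still short of $w$, one of the unused messages is accepted. Those priors form a convex set, so a single mixture of unused messages is accepted at all of them. That mixture takes the next rank.

\subsection{Robustly optimal signals}

System \eqref{eq:finite} is not linear, because the $\theta_k$ are unknown. It becomes linear once we read $\theta_k$ as the length of time over which message $k$ is spread.

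\begin{defn}
A \emph{schedule} is a nondecreasing right-continuous map $X:[0,\infty)\to[0,1]^n$. Its \emph{ranked signal} reports a rank $t\in[0,\infty]$, drawn in state $i$ from the distribution function $X_i$. The schedule \emph{secures} $w$ on $\M$ if, for every $\mu\in\M$,
\begin{equation}\label{eq:secure}
t\mapsto\sigma_\mu(X(t))+\int_0^t(\mu\cdot X(s)-w)\,ds\quad\text{is nonnegative and nondecreasing.}
\end{equation}
\end{defn}

Condition \eqref{eq:secure} is linear in $(X,w)$. For absolutely continuous $X$ it says that
\begin{equation}\label{eq:smooth}
\sigma_\mu(X(0))\ge0\qquad\text{and}\qquad\sum_i\mu_i\big(X_i(t)+\Delta_iX_i'(t)\big)\ge w\ \text{ for almost all }t .
\end{equation}
In words, the surplus at each rank covers the amount by which the earlier ranks fall short of $w$.

\begin{thm}\label{thm:main}
Suppose there are two actions, and let $\M$ be any nonempty compact convex set of priors.
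\begin{enumerate}
\item[(i)] The value $W(\M)$ is the largest $w$ that some schedule secures on $\M$.
\item[(ii)] The ranked signal of any schedule that secures $W(\M)$ guarantees $W(\M)$. No signal, finite or infinite, guarantees more.
\item[(iii)] Let $\eta\in\{\frac12,\frac13,\dots\}$, and let $\rho$ be the ratio of the largest to the smallest nonzero $|\Delta_i|$. There are explicit numbers $\theta_1,\dots,\theta_N$, depending only on $\Delta$ and $\eta$, with $N=O(\eta^{-2}\log(\rho/\eta))$, such that the largest $w$ for which \eqref{eq:finite} is feasible lies in $[W(\M)-3\eta,\,W(\M)]$. If $\M$ is $\Pa$ or $\Pa\cap\Qb$ with rational data, this $w$ and a finite signal that guarantees it can be computed in time polynomial in the input size and $1/\eta$.
\end{enumerate}
\end{thm}

The number of messages in part (iii) depends on the states only through $\rho$, and it does not depend on $\M$.

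\subsection{Saddle points}

Theorem \ref{thm:main} also explains why saddle points are rare. If the sender is to match the known-prior payoff at some prior, she can leave the receiver no surplus there. She must then reach her target at rank $0$.

\begin{cor}\label{cor:saddle}
\begin{enumerate}
\item[(i)] If $n\ge3$ and $\alpha\in(0,1)$, then $W(\Pa)<\alpha$.
\item[(ii)] Suppose $\Pi$ is minimized on $\M$ at a prior $\mu^*$ with full support and $\Pi(\mu^*)<1$. Let $x^*$ attain $\Pi(\mu^*)$. Then $W(\M)=\Pi(\mu^*)$ if and only if $\sigma_\mu(x^*)\ge0$ and $\mu\cdot x^*\ge\Pi(\mu^*)$ for all $\mu\in\M$.
\end{enumerate}
\end{cor}

Part (i) strengthens Rosenthal's Theorem 3: the data cannot be matched even in the limit, or with infinitely many messages. Part (ii) is a test that applies to one data set at a time, whereas his Theorem 4 concerns all data sets at once.

\section{The value of the data}\label{sec:value}

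In this section $\M=\Pa$ with $\alpha\in(0,1)$, and we write $W\equiv W(\Pa)$.

\subsection{One low state}

Suppose $m=1$ and $n\ge3$, and scale the receiver's payoffs so that $\Delta_1=-1$. Define
\[
z_j\equiv\frac{\alpha\Delta_j}{1-\alpha+\Delta_j}\quad(j\ge2),\qquad g_\ell\equiv z_\ell-z_{\ell-1}\quad(\ell\ge3).
\]
Let $\varrho^*$ be the largest $\varrho$ for which some $t_3,\dots,t_n\ge0$ satisfy the convex constraints
\begin{align}
\sum_{\ell=3}^jg_\ell\,\Delta_j\big(e^{t_\ell/\Delta_j}-1\big)&\le\varrho\,(z_j-z_2)\qquad(j=3,\dots,n),\label{eq:c1}\\
\sum_{\ell=3}^ng_\ell\,e^{-t_\ell}&\le(1-\varrho)(1-z_2).\label{eq:c2}
\end{align}
The feasible set is compact, and setting every $t_\ell=0$ shows that $\varrho^*>0$.

\begin{thm}\label{thm:one}
If there is one low state, then $W=1-(1-\alpha)/\varrho^*$.
\end{thm}

The proof constructs an optimal schedule, which is piecewise exponential. With three states, $\varrho^*$ is the common value of the two sides of
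\[
\Delta_3(e^{t/\Delta_3}-1)=1-\frac{z_3-z_2}{1-z_2}\,e^{-t}
\]
at the unique positive root $t$.

\begin{example}
Let $\Delta=(-1,0,1)$ and $\alpha=1/2$, as in the Introduction and in Example 2 of \citet{rosenthal}. The equation is $e^t-1=1-e^{-t}/3$, so $\varrho^*=\sqrt6/3$ and $W=1-\sqrt6/4$. An optimal schedule is
\[
X(t)=\Big(\big(\tfrac{\sqrt6}2-1\big)(e^t-1),\ \ 1,\ \ \big(\tfrac{\sqrt6}2+1\big)(1-e^{-t})\Big)
\]
for $t\le\ln(1+\sqrt6/3)$, and constant afterwards.
\end{example}

\subsection{Many low states}

Call $b_k\equiv|\Delta_k|$ the \emph{cost} of low state $k$, so that $b_1>\dots>b_m$, and put $b_{m+1}\equiv0$. Let $\gamma\equiv1$ if $\alpha\le1/2$, and $\gamma\equiv1/\log_2\frac1{1-\alpha}$ otherwise. Define
\[
T\equiv1+\ln\frac1\alpha,\qquad \frac1D\equiv\frac1{b_1}+\frac1{\Delta_n},\qquad K_k\equiv\sum_{j=k}^m\Big[1-\Big(\frac{b_{j+1}}{b_j}\Big)^{\gamma}\Big],
\]
and
\[
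\Gamma\equiv\max_{1\le k\le m}\ \frac{K_k}{1/T+b_k/D}.
\]

\begin{thm}\label{thm:order}
For all preferences and all $\alpha\in(0,1)$,
\[
\frac1{20}\cdot\frac{\alpha}{1+\Gamma}\ \le\ W\ \le\ 20\cdot\frac{\alpha}{1+\Gamma}.
\]
\end{thm}

The number $K_k$ counts the distinct scales among the costs $b_k,\dots,b_m$. The sender does not know at which scale the marginal low state lies, so she must hedge across scales. Nor does she know whether that state has probability near $\alpha$ or near $1$, which costs a further factor $T$. The term $b_k/D$ reflects that states whose cost is comparable to $b_1$ or to $\Delta_n$ can be handled more cheaply. For the least favorable preferences, the leading constant can be found exactly.

\begin{cor}\label{cor:worst}
Let $\Lambda(m,\alpha)$ be the supremum of $\alpha/W$ over all preferences with $m\ge2$ low states. As $\alpha\to0$, uniformly in $m$,
\[
\Lambda(m,\alpha)=(1+o(1))\,(m-1)\ln(1/\alpha).
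\]
\end{cor}

A sender who learns the prior is sure to obtain at least $\alpha$. Knowledge of the prior can therefore multiply her guarantee by an unbounded factor, even with three states.

\section{The many-action problem}\label{sec:many}

Now let the receiver choose from a finite set of actions, each of which is the unique best response to some belief. The sender's payoff $v$ is an injective function of the action, with values in $[0,1]$. Consider the simplest possible data, in which every past receiver took the same action $o$. The rationalizing priors are then the beliefs at which $o$ is optimal \citep[Proposition 1]{rosenthal}. The value is defined as before.

\begin{thm}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, no algorithm approximates the value of the many-state many-action problem within $\eta$ in time polynomial in the input size and $1/\eta$. This holds even for data concentrated on one action.
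\end{thm}

Thus Theorem \ref{thm:main}(iii) does not extend to arbitrarily many actions.

\section{Conclusions}\label{sec:concl}

With two actions, data-driven persuasion has a complete solution despite the absence of a saddle point. The sender ranks her messages, and the best ranking solves a linear program. Two questions remain open. With several low states, our closed-form expression matches the exact value only up to a constant factor, which we have not tried to optimize. And our hardness result uses a growing number of actions, so it does not settle the problem with three actions and many states.

\appendix
\section{Appendix}

Throughout, $\eps\equiv1-\alpha$.

\subsection{Proof of Lemma \ref{lem:rank}}

Suppose \eqref{eq:finite} holds and fix $\mu\in\M$. Let $k$ be the first index with $\mu\cdot X^k\ge w$. Messages $1,\dots,k$ have nonnegative surplus, and their total probability is at least $w$.

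Conversely, let $(x^s)_{s\in S}$ guarantee $w$. We keep track of the unused fraction $r_s$ of each message, starting from $r_s=1$, and put $X\equiv\sum_s(1-r_s)x^s$ and $R\equiv\{s:r_s>0\}$. If $\mu\cdot X\ge w$ for all $\mu\in\M$, we stop. This is certainly the case if $R$ is empty. Otherwise consider the convex set
\[
C\equiv\big\{\big((\sigma_\mu(x^s))_{s\in R},\ \mu\cdot X-w\big):\mu\in\M\big\}.
\]
No point of $C$ has all its coordinates negative. Indeed, if every $s\in R$ is rejected at $\mu$, then every accepted message has been used in full, so $\mu\cdot X\ge V(\pi|\mu)\ge w$. Separating $C$ from the open negative orthant gives numbers $(\lambda_s)_{s\in R}\ge0$ and $\theta\ge0$, not all zero, with
\[
\sum_{s\in R}\lambda_s\sigma_\mu(x^s)+\theta(\mu\cdot X-w)\ge0\qquad\text{for all }\mu\in\M .
\]
Some $\lambda_s$ is positive, since otherwise we would have stopped. Rescale $(\lambda,\theta)$ so that $\max_{s\in R}\lambda_s/r_s=1$. Take $\sum_s\lambda_sx^s$ as the next message and $\theta$ as its multiplier, and replace each $r_s$ by $r_s-\lambda_s$. The new message satisfies its inequality in \eqref{eq:finite}, and $R$ loses an element. The process stops after at most $|S|$ steps with a garbling that satisfies \eqref{eq:finite}. \qed

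\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: if a finite signal guarantees $w$, some schedule secures $w$.} Apply Lemma \ref{lem:rank} and put $t_k\equiv\theta_1+\dots+\theta_k$, with $t_0\equiv0$. Let $X$ move linearly from $X^{k-1}$ to $X^k$ on $[t_{k-1},t_k]$, jumping if $\theta_k=0$, and let it be constant after $t_N$. By \eqref{eq:finite}, the function in \eqref{eq:secure} has a nonnegative initial value and nonnegative jumps. Its slope on $(t_{k-1},t_k)$ is at least
\[
\sigma_\mu(X^k-X^{k-1})/\theta_k+\mu\cdot X^{k-1}-w\ge0,
\]
and its slope after $t_N$ is $\mu\cdot X^N-w\ge0$.

\emph{Step 2: if $X$ secures $w$, its ranked signal guarantees $w$.} Fix $\mu\in\M$ and let $f(t)\equiv\mu\cdot X(t)$. Since $f$ is nondecreasing, \eqref{eq:secure} gives
\begin{equation}\label{eq:tail}
t\,(w-f(t))\le\sigma_\mu(X(t))\le\Delta_n .
\end{equation}
Let $t^*\equiv\inf\{t:f(t)\ge w\}\in[0,\infty]$ and $I\equiv[0,t^*]\cap[0,\infty)$. The ranks in $I$ have probability at least $w$. This follows from right-continuity if $t^*<\infty$, and from \eqref{eq:tail} if $t^*=\infty$.

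Now $t\mapsto\sigma_\mu(X(t))$ is the distribution function of a signed measure on $[0,\infty)$. By \eqref{eq:secure} this measure is at least $(w-f(t))\,dt$, so it is nonnegative on $I$. Its density with respect to $\sum_idX_i$ is the surplus of rank $t$. Hence almost every rank in $I$ is accepted.

\emph{Step 3: no infinite signal guarantees more than $W(\M)$.} Let a signal have densities $x(s)$ with respect to $\lambda\equiv\sum_i\pi_i$, which has mass $n$. Fix $\zeta>0$. Round $x_i(s)$ to a multiple of $\zeta$, upward for high $i$ and downward for low $i$, and call the result $\hat x(s)$. For each of the finitely many values $\xi$ of $\hat x$, form the message $\xi\,\lambda(\hat x=\xi)/(1+n\zeta)$. These messages sum to at most $\one$, and we add a residual message. Rounding can only raise surplus, under every prior. So if the original signal guarantees $w$, the finite one guarantees $(w-n\zeta)/(1+n\zeta)$. Let $\zeta\to0$.

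\emph{Step 4: attainment.} By Steps 1--3, $W(\M)$ is the supremum of the secured values. Take schedules securing values that converge to $W(\M)$. By Helly's selection theorem, a subsequence converges pointwise. By dominated convergence, the limit satisfies \eqref{eq:secure} with $w=W(\M)$, and so does its right-continuous version. This proves (i) and (ii).

\emph{Step 5: the finite program.} Write $W\equiv W(\M)$. By Lemma \ref{lem:rank}, every feasible $w$ is at most $W$, so it suffices to show that $W-3\eta$ is feasible.

Let $X$ secure $W$, and let $e$ be the indicator vector of the states with $\Delta_i=0$. Raising those coordinates of $X$ to $1$ preserves \eqref{eq:secure}, so assume $X\ge e$. Let $d$ be the smallest nonzero $|\Delta_i|$ and $R\equiv1/\eta$. For $j\in\mathbb Z$ define
\[
t_j\equiv\frac{\eta d}2(1+\eta^2)^j,\qquad h_j\equiv t_j-t_{j-1},\qquad Y^j\equiv\eta\sum_{r=0}^{R-1}X(t_{j-r}).
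\]
For $0\le r<R$, the ratio $t_{j-r}/t_j=h_{j-r}/h_j$ lies in $[1-\eta,1]$. Also $Y^j-Y^{j-1}=\eta(X(t_j)-X(t_{j-R}))\le\eta\one$. By \eqref{eq:secure},
\[
\sigma_\mu(X(t_j)-X(t_{j-1}))\ge h_j(W-\mu\cdot X(t_j)).
\]
Averaging this inequality, and the first inequality of \eqref{eq:tail}, over $R$ consecutive indices gives
\begin{align}
\sigma_\mu(Y^j-Y^{j-1})&\ge h_j(W-\eta-\mu\cdot Y^j)\ge h_j(W-2\eta-\mu\cdot Y^{j-1}),\label{eq:avg}\\
\sigma_\mu(Y^0)&\ge t_0(W-\eta-\mu\cdot Y^0).\label{eq:first}
\end{align}
Put $y\equiv Y^0-e$ and write $\sigma_\mu(y)=P-Q$, where $P$ and $-Q$ are the contributions of the high and the low states. Since $t_0\,\mu\cdot y\le\frac\eta2(P+Q)$, inequality \eqref{eq:first} implies
\[
(1+\tfrac\eta2)P-(1-\tfrac\eta2)Q\ge t_0(W-\eta-\mu\cdot e).
\]
Let $y'$ be $y$ with its low coordinates multiplied by $(2-\eta)/(2+\eta)$. Then $0\le y-y'\le\eta\one$ and
\[
\sigma_\mu(y')\ge\frac{2t_0}{2+\eta}(W-\eta-\mu\cdot e).
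\]

Let $J$ be the least index with $t_{J-R}\ge\Delta_n/\eta$. Then $J=O(\eta^{-2}\log(\rho/\eta))$, and $\mu\cdot Y^J\ge W-\eta$ by \eqref{eq:tail}. Use the messages $e,\ y',\ Y^1-Y^0,\dots,Y^J-Y^{J-1}$ with the multipliers $0,\ 2t_0/(2+\eta),\ h_1,\dots,h_J$. From the second message on, the partial sums are $Y^j-(y-y')\ge Y^j-\eta\one$. With \eqref{eq:avg}, this shows that \eqref{eq:finite} holds for $w=W-3\eta$.

Finally, let $\M$ be $\Pa$ or $\Pa\cap\Qb$. For fixed multipliers, each condition in \eqref{eq:finite} bounds from below the minimum of a linear function of $(p,q)$ over an explicit polytope, and the coefficients of that function are linear in the unknowns. Linear programming duality replaces each condition by polynomially many linear constraints. The result is a linear program of polynomial size. \qed

\subsection{Proof of Corollary \ref{cor:saddle}}

Let $X$ secure $w$ on $\M$, and suppose $\Pi(\mu)=w<1$ for some $\mu\in\M$. We claim that $X(0)$ attains $\Pi(\mu)$. Since $\sigma_\mu(X(0))\ge0$, it suffices to show that $t^*=0$, in the notation of Step 2. Suppose $t^*>0$ and let $x\equiv X(t^*)$, understood as a limit if $t^*=\infty$. Then $\mu\cdot x\ge w$ and
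\[
\sigma_\mu(x)\ge\int_0^{t^*}(w-f(t))\,dt>0.
\]
For small $\zeta>0$ the message $(1-\zeta)x+\zeta\one$ is accepted and has probability greater than $w$. This contradicts $\Pi(\mu)=w$.

(i) For low $i$ and high $j$, let $p^{ij}$ be the distribution on $\{i,j\}$ with $\Delta\cdot p^{ij}=0$. The prior $\mu^{ij}\equiv\alpha p^{ij}+\eps\delta_i$ belongs to $\Pa$ and has $\Pi(\mu^{ij})=\alpha$. In particular, $W(\Pa)\le\alpha$. Every message attaining $\Pi(\mu^{ij})$ has
\[
x_i=\frac{\alpha\Delta_j}{\Delta_j+\eps|\Delta_i|}.
\]
If $W(\Pa)=\alpha$, the claim forces $X_i(0)$ to take this value for every high $j$. That is impossible if there are two high states. If there are two low states, the prior $\alpha p^{2n}+\eps\delta_1\in\Pa$ also has $\Pi=\alpha$. It forces $X_1(0)=0$, whereas $\mu^{1n}$ forces $X_1(0)>0$.

(ii) If the two inequalities hold, the constant schedule $x^*$ secures $\Pi(\mu^*)$. Conversely, let $X$ secure $\Pi(\mu^*)$. The maximizer $x^*$ is unique, because it must fill the states in descending order of $\Delta_i$, and it equals $1$ on the high states. By the claim, $X(0)=x^*$, so $\sigma_\mu(x^*)\ge0$ on $\M$. Only low coordinates of $X$ can increase, so $\sigma_\mu(X(t))$ is nonincreasing in $t$. Then \eqref{eq:secure} requires $\mu\cdot X(t)\ge\Pi(\mu^*)$ for almost all $t$. Let $t\downarrow0$. \qed

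\subsection{Proof of Theorem \ref{thm:one}}

For $j\ge2$ put $k_j\equiv(\eps+\Delta_j)/\alpha$. Then $k_jz_j=\Delta_j$ and $k_j(\alpha-z_j)=\eps$. Every $\mu=\alpha p+\eps q\in\Pa$ satisfies
\[
\sum_{j\ge2}(1+\Delta_j)\mu_j\ge\alpha\sum_{j\ge2}(1+\Delta_j)p_j\ge\alpha,
\]
which rearranges to
\begin{equation}\label{eq:half}
\sum_{j\ge2}k_j\mu_j\ge\mu_1 .
\end{equation}

\emph{Lower bound.} Let $\varrho=\varrho^*$ and $t_3,\dots,t_n$ satisfy \eqref{eq:c1} and \eqref{eq:c2}, and put $w\equiv1-\eps/\varrho$. Define
\[
u(t)\equiv\frac1\varrho\Big(\alpha-z_n+\sum_{\ell=3}^ng_\ell1_{\{t<t_\ell\}}\Big),\qquad
\varphi_j(t)\equiv\frac{k_j}\varrho\sum_{\ell=3}^jg_\ell1_{\{t<t_\ell\}} ,
\]
with $\varphi_2\equiv0$. Bounding the indicators with $\ell>j$ by one gives $k_ju\le\eps/\varrho+\varphi_j$. That is, $1+\varphi_j\ge w+k_ju$.

For the low state, let $Z(t)\equiv w-\int_t^\infty u(s)e^{t-s}ds$ and $X_1\equiv\max\{Z,0\}$. Since $u$ is positive and nonincreasing, $Z$ is nondecreasing and less than $1$. Since $Z-Z'=w-u$, we have $X_1-X_1'\ge w-u$ almost everywhere. By \eqref{eq:c2},
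\[
\int_0^\infty u(s)e^{-s}ds=\frac1\varrho\Big(\alpha-z_2-\sum_\ell g_\ell e^{-t_\ell}\Big)\ge w-z_2,
\]
so $X_1(0)\le z_2$.

For the high states, let $X_2\equiv1$. For $j\ge3$, let $X_j$ solve $X_j+\Delta_jX_j'=1+\varphi_j$ with $X_j(0)=z_2/z_j$. Then
\[
(1-X_j(t))e^{t/\Delta_j}=1-\frac{z_2}{z_j}-\frac1{\Delta_j}\int_0^t\varphi_j(s)e^{s/\Delta_j}ds\ge0
\]
by \eqref{eq:c1}. Hence $X_j\le1$ and $X_j'\ge0$, and $X$ is a schedule.

For all $j\ge2$ we have $\Delta_jX_j(0)=z_2k_j$ and $X_j+\Delta_jX_j'\ge w+k_ju$. Together with \eqref{eq:half}, these give both conditions in \eqref{eq:smooth}. By Theorem \ref{thm:main}, $W\ge w$.

\emph{Upper bound.} Fix $\varrho>\varrho^*$. The maximum of $1-z_2-\sum_\ell g_\ell e^{-t_\ell}$ over $t\ge0$ subject to \eqref{eq:c1} is less than $\varrho(1-z_2)$. This is a convex program, and $t=0$ satisfies \eqref{eq:c1} strictly. So there are Lagrange multipliers $\lambda_3,\dots,\lambda_n\ge0$ such that, for all $t\ge0$,
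\begin{equation}\label{eq:lagr}
1-z_2-\sum_\ell g_\ell\Big[e^{-t_\ell}+\sum_{j\ge\ell}\lambda_j\Delta_j(e^{t_\ell/\Delta_j}-1)\Big]\le\varrho\Big[1-z_2-\sum_\ell g_\ell\sum_{j\ge\ell}\lambda_j\Big].
\end{equation}
Define $C_2\equiv1$, $C_{n+1}\equiv0$, and
\[
C_\ell(t)\equiv\min\Big\{1,\ \sum_{j\ge\ell}\lambda_je^{(1+1/\Delta_j)t}\Big\}\qquad(3\le\ell\le n).
\]
The weights $\kappa_j\equiv C_j-C_{j+1}$ for $j\ge2$ are nonnegative and sum to one. Let
\[
z(t)\equiv\sum_{j\ge2}z_j\kappa_j(t)=z_2+\sum_\ell g_\ell C_\ell(t),\qquad \bar z\equiv\int_0^\infty z(t)e^{-t}dt .
\]
In \eqref{eq:lagr}, take $t_\ell$ to be the first time at which $C_\ell=1$, letting $t_\ell\to\infty$ if there is none. The bracket on the left becomes $\int_0^\infty C_\ell(t)e^{-t}dt$. Since $C_\ell(0)\le\sum_{j\ge\ell}\lambda_j$, we obtain
\begin{equation}\label{eq:ratio}
1-\bar z\le\varrho\,(1-z(0)).
\end{equation}

Let $\nu_1(t)\equiv e^{-t}$ and $\nu_j(t)\equiv e^{-t}\kappa_j(t)/k_j$. After normalization, $\nu(t)$ is a mixture of the priors $\mu^{1j}$ from the proof of Corollary \ref{cor:saddle}, so it lies in $\Pa$. Consider the functions
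\[
\psi_i(t)\equiv\int_t^\infty\nu_i(s)\,ds+\Delta_i\nu_i(t).
\]
We have $\psi_1=0$, and we claim that each $\psi_j$ with $j\ge2$ is nonincreasing. The weight $\kappa_2=1-C_3$ is nonincreasing. For $j\ge3$ we have $\kappa_j=\min\{\lambda_je^{(1+1/\Delta_j)t},\,1-C_{j+1}\}$, so $\nu_je^{-t/\Delta_j}$ is nonincreasing. In both cases $\Delta_j\nu_j'\le\nu_j$ almost everywhere, which proves the claim.

If message $x$ is accepted at $\nu(t)$, it follows that
\[
\int_t^\infty\nu(s)\cdot x\,ds\le\psi(t)\cdot x\le\psi(0)\cdot x.
\]
Let $t$ decrease to the infimum of the times at which $x$ is accepted. We see that the integral of $\nu(s)\cdot x$ over all those times is at most $\psi(0)\cdot x$. Summing over the messages of any finite signal yields
\[
W(1+H)\le\sum_i\psi_i(0)=H+z(0),\qquad\text{where }H\equiv\sum_{j\ge2}\int_0^\infty\nu_j=\frac{\alpha-\bar z}\eps .
\]
By \eqref{eq:ratio}, $1-W\ge\eps(1-z(0))/(1-\bar z)\ge\eps/\varrho$. Let $\varrho\downarrow\varrho^*$. \qed

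\subsection{Proof of Theorem \ref{thm:order} and Corollary \ref{cor:worst}}

\paragraph{Upper bounds on $W$}
Fix $k\le m$ and $r\in(0,1)$. Select costs $c_1>\dots>c_N$ as follows. Let $c_1\equiv b_k$, and let $c_{i+1}$ be the largest cost of a low state that is at most $rc_i$, as long as there is one. Put $c_{N+1}\equiv0$ and $K'\equiv\sum_i[1-(c_{i+1}/c_i)^\gamma]$. Every cost in $(c_{i+1},c_i]$ exceeds $rc_i$, so the corresponding terms of $K_k$ sum to at most $(c_i^\gamma-c_{i+1}^\gamma)/(rc_i)^\gamma$. Hence
\[
r^\gamma K_k\le K'\le N.
\]
Write $(i)$ for the state with cost $c_i$. Let $p^i$ be the distribution on $\{(i),n\}$ with $\Delta\cdot p^i=0$, so that $\Delta_np^i_n=c_ip^i_{(i)}\le c_i$. Any prior that consists of $\alpha p^i$ and further mass on low states belongs to $\Pa$.

\emph{First family.} Take $r=\min\{1/2,\eps\}$, so that $r^\gamma=1/2$. Let $\mu^i$ consist of $\alpha p^i$, mass $\alpha c_i/c_l$ on state $(l)$ for each $l<i$, and the remaining mass $d_i$ on state $1$. We have $d_i\ge0$ because $\alpha r/(1-r)\le\eps$. If $x$ is accepted at $\mu^i$, then
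\[
\alpha c_ip^i_{(i)}x_{(i)}+\alpha c_i\sum_{l<i}x_{(l)}+b_1d_ix_1\le\alpha c_ip^i_{(i)}x_n .
\]
This implies $\sum_{l\le i}x_{(l)}\le x_n$ and $d_ix_1\le\alpha c_ix_n/b_1$. As $\mu^i_n\le\alpha c_i/\Delta_n$, we get
\[
\mu^i\cdot x\le\alpha\sum_{l\le i}x_{(l)}\frac{c_i}{c_l}+\frac{\alpha c_ix_n}D .
\]
Sum this over the indices $i$ at which $x$ is accepted. Using $\sum_{i\ge l}c_i/c_l\le2$, and the bound $\sum_{l\le i}x_{(l)}\le x_n$ at the largest such index, we find that the sum is at most $2\alpha x_n(1+b_k/D)$. Summing over messages gives $NW\le2\alpha(1+b_k/D)$. Therefore
\begin{equation}\label{eq:up1}
W\le4\alpha(1+b_k/D)/K_k .
\end{equation}

\emph{Second family.} Take any $r$ with $\tau\equiv\ln((1-r)\eps/\alpha)>0$. This requires $\alpha<1/2$, so $\gamma=1$. For $t\in(c_{i+1},c_i]$, let $\mu^t$ put mass $\alpha e^{\tau(1-t/c_l)}c_i/c_l$ on state $(l)$ for each $l\le i$, mass $\alpha p^i_n$ on state $n$, and the remaining mass $d_t$ on state $1$. The masses of the first kind total at most $\alpha e^\tau/(1-r)=\eps$, and the mass on $(i)$ is at least $\alpha$. Thus $\mu^t\in\Pa$.

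For a message $x$, consider the nonnegative nonincreasing function
\[
S(t)\equiv\sum_{l:\,c_l\ge t}x_{(l)}e^{\tau(1-t/c_l)}.
\]
If $x$ is accepted at $\mu^t$, then $\alpha c_iS(t)+b_1d_tx_1\le\alpha c_ix_n$. So $S(t)\le x_n$ and, except at finitely many $t$,
\[
\mu^t\cdot x\le\alpha c_i\Big(-\frac{S'(t)}\tau+\frac{x_n}D\Big).
\]
Give the interval $(c_{i+1},c_i]$ the measure $dt/c_i$, so that the total mass is $K'$. The integral of $-S'$ over $\{S\le x_n\}$ is at most $x_n$. Hence the integral of $\mu^t\cdot x$ over the $t$ at which $x$ is accepted is at most $\alpha x_n(1/\tau+b_k/D)$. Summing over messages,
\begin{equation}\label{eq:up2}
W\le\alpha(1/\tau+b_k/D)/K' .
\end{equation}

If $\alpha\ge1/20$, then $T\le4$ and \eqref{eq:up1} gives $W\le16\alpha/\Gamma$. If $\alpha<1/20$, take $r=1/2$. Then $\tau\ge T-7/4\ge T/2$, and \eqref{eq:up2} gives $W\le4\alpha/\Gamma$. Since also $W\le\alpha$, we conclude that $W\le17\alpha/(1+\Gamma)$.

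\paragraph{Lower bounds on $W$}
We assign weights, with total $Z$, to a collection of signals. Suppose the weighted sum of their payoffs is at least $U$ under every prior in $\Pa$. Drawing one signal at random and announcing the draw then guarantees $U/Z$, so $W\ge U/Z$ by Theorem \ref{thm:main}(ii).

Besides full disclosure, we use \emph{tests}. Test $(j,y)$ has two messages. The first has probability $0$ in states $i<j$, probability $y$ in states $j,\dots,m$, and probability $1$ in the high states. We count only the payoff from this message.

Fix $\mu=\alpha p+\eps q\in\Pa$. Let $\nu\equiv\alpha p$, $h\equiv\sum_{i>m}\mu_i$, $B\equiv\sum_{i>m}\Delta_i\mu_i$, and $M_j\equiv\sum_{i=j}^m\mu_i$. Full disclosure pays $h$, and
\[
\sum_{i\le m}b_i\nu_i\le B\le\Delta_nh,\qquad\sum_{i\le m}\nu_i\ge\alpha-h .
\]
Note also that $\min\{b_1,\Delta_n\}\le2D$.

\emph{The case $\alpha\le1/2$.} For $0<y_0<y_1\le1$, let $G[y_0,y_1]$ be the measure with a unit atom at $y_0$ and density $1/y$ on $(y_0,y_1]$. Its mass is $1+\ln(y_1/y_0)$, and $\int_{y\le\theta}y\,dG=\min\{\theta,y_1\}$ for $\theta\ge y_0$. Test $(j,y)$ is accepted if $yb_jM_j\le B$, and it then pays $yM_j+h$. Define
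\[
U_j\equiv\sum_{i\le m}\nu_i\min\{1,b_i/b_j\}\le\min\{\alpha,B/b_j\}.
\]
Fix $k\le m$ and $\zeta\in(0,1)$. Give weight one to full disclosure, and add the following components.

Component $j$, for $k<j\le m$, consists of the tests $(j,y)$ with weights $\omega_jG[\zeta\alpha,1]$, where $\omega_j\equiv1-b_j/b_{j-1}$. If $B/b_j\ge\zeta\alpha$, it pays at least
\[
\omega_j\min\{M_j,B/b_j\}\ge\omega_j\sum_{i=j}^m\nu_ib_i/b_j=U_j-U_{j-1}.
\]

Component $k$ depends on the preferences. If $\Delta_n\le b_1$, it is full disclosure with weight $\Delta_n/b_k$. Otherwise it consists of the tests $(1,y)$ with weights $(b_1/b_k)\,G[\zeta\alpha b_k/b_1,\ \alpha b_k/b_1]$. Such a test is accepted if $y\le B/b_1$, and it then pays at least $y$. In either case, if $B/b_k\ge\zeta\alpha$, the component pays at least $\min\{\alpha,B/b_k\}\ge U_k$.

The payoff bounds of components $k,\dots,m$ sum to $U_m\ge\alpha-h$. The components whose condition fails, if there are any, form an initial segment $k,\dots,J$, and their bounds sum to $U_J\le B/b_J<\zeta\alpha$. The total payoff is therefore at least $(1-\zeta)\alpha$. Adding up the weights gives
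\begin{equation}\label{eq:low}
(1-\zeta)\frac\alpha W\le1+\Big(1+\ln\frac1\zeta\Big)\frac{\min\{b_1,\Delta_n\}}{b_k}+(K_k-1)\Big(T+\ln\frac1\zeta\Big).
\end{equation}
Let $k$ be the largest index with $D/b_k\le T$, which exists because $D<b_1$. Then $\Gamma\ge D/(2b_k)$. If $k<m$, then also $\Gamma\ge K_{k+1}T/2\ge(K_k-1)T/2$, while if $k=m$ then $K_k-1=0$. With $\zeta=1/e$, the right side of \eqref{eq:low} is at most $1+12\Gamma$. Hence $\alpha/W\le20(1+\Gamma)$.

\emph{The case $\alpha>1/2$.} If every $b_i$ exceeds $\Delta_n$, then $\sum_{i\le m}\nu_i\le h$, and full disclosure guarantees $\alpha/2$. Otherwise let $k$ be the least index with $b_k\le\Delta_n$. Then $\sum_{i<k}\nu_i\le h$, so $\sum_{i=k}^m\nu_i\ge\alpha-2h$. Give weight $2/3$ to full disclosure, weight $1$ to test $(k,1/3)$, and weight $\omega_j\equiv1-(b_j/b_{j-1})^\gamma$ to test $(j,1/3)$ for $k<j\le m$. The total weight is $K_k+2/3$.

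If $B=0$, then $h\ge\alpha$ and the weighted payoff is at least $2\alpha/3$. Suppose $B>0$. Because $\sum_{i=j}^mb_i\mu_i\le B+\eps b_j$, test $(j,1/3)$ is accepted if $\eps b_j\le2B$. It then pays at least $\frac13\sum_{i=j}^m\nu_i$. For fixed $i\in\{k,\dots,m\}$, the tests $j\le i$ that meet this condition have total weight at least
\[
1-\Big(\frac{\eps b_i}{2B}\Big)^\gamma=1-\frac12\Big(\frac{b_i}{2B}\Big)^\gamma .
\]
This is clear if test $k$ meets the condition or if no test $j\le i$ does. Otherwise, let $j_0>k$ be the first that does. Then $\sum_{j=j_0}^i\omega_j\ge1-\prod_{j=j_0}^i(1-\omega_j)=1-(b_i/b_{j_0-1})^\gamma$, and $b_{j_0-1}>2B/\eps$.

Since $s^\gamma\le1-\gamma+\gamma s$, we have $\sum_{i\le m}\nu_i(b_i/2B)^\gamma\le(1-\gamma)\alpha+\gamma/2\le\alpha$. The weighted payoff is therefore at least
\[
\tfrac13(\alpha-2h-\alpha/2)+\tfrac23h=\alpha/6.
\]
Finally, $b_k\le2D$ gives $\Gamma\ge K_k/3$. Thus $\alpha/W\le6K_k+4\le20(1+\Gamma)$. This proves Theorem \ref{thm:order}.

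\paragraph{The worst case}
For small $\alpha$, inequality \eqref{eq:low} with $k=1$ and $\zeta=1/T$ gives
\[
(1-1/T)\,\Lambda(m,\alpha)\le2+\ln T+(m-1)(T+\ln T).
\]
Conversely, apply \eqref{eq:up2} with $k=2$ to $\Delta=(-r,-r^2,\dots,-r^m,1)$. All the costs $b_2,\dots,b_m$ are selected. As $r\to0$ we have $K'\to m-1$, $b_2/D\to0$, and $\tau\to\ln(\eps/\alpha)$. Hence $\Lambda(m,\alpha)\ge(m-1)\ln(\eps/\alpha)$. The two bounds prove Corollary \ref{cor:worst}. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

We reduce from 3-SAT. Take a formula with $N\ge4$ variables and distinct clauses, each with three literals on distinct variables. The states are the $2N$ literals. The receiver has the following actions.
\begin{itemize}
\item Action $o$ pays $0$ in every state.
\item For each clause $c$, action $d_c$ pays $1/N-1$ at the literals of $c$ and $1/N$ elsewhere.
\item For each variable $j$, action $a_j$ pays $1$ at the two literals of $j$ and $-6N$ elsewhere.
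\item For each literal $\ell$, action $a'_\ell$ pays $2$ at $\ell$, $-6N$ at its negation, and $1-6N$ elsewhere.
\end{itemize}
The sender's payoffs are distinct rationals of polynomial size. They lie in $[3/4,1]$ for the actions $a_j$ and in $[0,1/(4N)]$ for all others. The data are concentrated on $o$.

If a belief puts mass at most $1/2$ on the literals of each variable, then every $a_j$ and every $a'_\ell$ has a negative expected payoff. It follows that $o$ is uniquely optimal at the uniform belief, and that $d_c$ is uniquely optimal at the uniform belief on the literals outside $c$. Action $a'_\ell$ is uniquely optimal at $\delta_\ell$. Action $a_j$ is uniquely optimal at any belief supported on the literals of $j$ that gives each of them mass at least $1/(3N)$. The instance thus satisfies the assumptions of Section \ref{sec:many}.

Suppose the formula is satisfiable, and let $\mu$ be uniform on the $N$ true literals of a satisfying assignment. Every clause has mass at least $1/N$, so $o$ is optimal and $\mu$ rationalizes the data. At any posterior derived from $\mu$, action $a_j$ is strictly worse than $a'_\ell$, where $\ell$ is the true literal of $j$. So no signal induces any $a_j$, and the value is at most $1/(4N)$.

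Suppose the formula is unsatisfiable, and let $\mu$ rationalize the data. Comparing $o$ with $d_c$ shows that every clause has mass at least $1/N$, and so contains a literal of mass at least $1/(3N)$. The literals of mass at least $1/(3N)$ must include both literals of some variable $j$, since otherwise they would extend to a satisfying assignment. The signal that reveals only which variable the state belongs to then induces $a_j$ with probability at least $2/(3N)$. This signal does not depend on $\mu$, so the value is at least $1/(2N)$.

An approximation of the value within $1/(9N)$ therefore decides satisfiability. \qed

\end{document}
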